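\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumerate}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem{theorem}
\declaretheorem{lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Recurse}[1]{\textsc{Recurse(}#1\textsc{)}}
\newcommand{\ADD}{\texttt{ADD}}
\newcommand{\REMOVE}{\texttt{REMOVE}}
\newcommand{\MERGE}{\texttt{MERGE}}
\newcommand{\REPORT}{\texttt{REPORT}}

\title{Enumerating All Common Bases of Two Matroids\\ in (Nearly) Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spanning trees, directed spanning trees and bipartite perfect matchings can each be enumerated in constant amortised time, by results of Kapoor and Ramesh [SICOMP 1995], Gawrychowski and Knapik [2026], and Fink [2025]. All three are special cases of listing the $N$ common bases of two matroids on $n$ elements. For the general problem, studied since Fukuda and Namiki [DAM 1995], the known bounds are at least linear in $n$ per solution.

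We give a Las Vegas algorithm that, starting from one common base, lists all of them with $\Oh((n+N)\log n)$ rank queries in expectation. There are inputs that require $N-1$ queries. When both matroids are direct sums of graphic, cographic and uniform matroids, the algorithm runs in optimal $\Oh(n+N)$ expected time. This gives constant amortised time for the common spanning trees of two graphs and for rainbow spanning trees, among other problems. As is already necessary for matchings, the differences between consecutive solutions are output in compressed form.

The main ingredient is a dichotomy that holds for all matroids. Either branching on one element increases a dimension-based potential enough to pay for a traversal of the instance, or the solutions are the paths of so few acyclic graphs that we can afford to build all of them.
\end{abstract}

\section{Introduction}

An enumeration algorithm lists every solution of a combinatorial problem. As the solutions may be exponentially many, we measure the time per solution, and the best outcome is a Constant Amortised Time (CAT) algorithm. Such an algorithm has no time to print each solution, so it describes how to obtain it from the preceding one.

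Kapoor and Ramesh~\cite{KR} gave a CAT algorithm for spanning trees. Uno reached polylogarithmic time per solution for directed spanning trees (arborescences)~\cite{Uno98} and for bipartite perfect matchings~\cite{Uno01}. The logarithms were removed only recently, by Fink~\cite{Fink} for matchings and by Gawrychowski and Knapik~\cite{GK} for arborescences. The two proofs are different, and each is tailored to its problem.

In optimisation, arborescences and bipartite matchings are tractable for the same reason: they are the common bases of two matroids. It is natural to ask whether this also explains why they can be enumerated so quickly. We therefore consider two matroids $M_1,M_2$ of rank $r\geq 1$ on a set $E$ of $n$ elements, and want to list the $N$ sets that are bases of both. Another classical special case is listing the common spanning trees of two graphs on the same edge set. These are the terms produced by the two-graph method of symbolic circuit analysis~\cite{MS}.

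Fukuda and Namiki~\cite{FN} list the common bases in $\Oh(n(n^2+t))$ time each, where $t$ is the cost of a pivot. Kobayashi, Kurita and Wasa~\cite{KKW} obtain polynomial delay for a more general problem. The best bound for independence oracles is due to Watanabe~\cite{Wat}, who needs $\tilde\Oh(n\sqrt r)$ expected queries between two solutions. With rank oracles, the search technique of~\cite{CLS,Ngu} readily gives $\tilde\Oh(n)$ queries per solution. To our knowledge, no bound sublinear in $n$ was known for general matroids, even in the amortised sense.

\paragraph{Overview of the previous algorithms.}
The algorithms of~\cite{KKW,Wat} pick an element and recurse on the solutions that do and do not contain it. This makes $\Oh(N)$ calls, but each call examines the whole instance.

Uno's framework of trimming and balancing~\cite{Uno98,Uno01} shrinks the instance until its size is bounded, up to a constant factor, by its number of solutions. It then looks for a split into two large parts. Fink~\cite{Fink} strengthens the trimming for matchings by contracting vertices of degree two and merging parallel edges. He then finds a split that increases a potential, derived from the dimension of the matching polytope, by an amount linear in the size of the graph. Gawrychowski and Knapik~\cite{GK} distinguish two kinds of graphs. Those with at least $m^4$ arborescences pay for naive recursion. The others consist of polylogarithmically many bidirected chains and are handled by a dedicated procedure.

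These arguments use the graph in an essential way. For two matroids there is still an exchange graph, but its arcs are not elements on which one can branch, and there can be far more arcs than solutions. Moreover, two disjoint exchanges that are valid separately need not be valid together.

\paragraph{Our result.}
We first fix the output format. Subdividing the edges of a bipartite graph preserves the number of perfect matchings while making any two of them differ in many edges~\cite{Fink}, so the differences have to be compressed. A \emph{block} is a named subset of $E$. Initially the blocks are the empty set and the singletons, and $\MERGE$ names the union of two disjoint blocks. The operations $\ADD$ and $\REMOVE$ add a block to the current set or remove a block contained in it, and $\REPORT$ declares the current set to be a solution. A reader of the output can, for example, maintain the weight of the current set in constant time per operation.

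\begin{restatable}{theorem}{mainthm}
\label{thm:main}
There is a Las Vegas algorithm that, given one common base of $M_1$ and $M_2$, reports each of the $N$ common bases exactly once, using $\Oh(n+N)$ output operations in expectation.
\begin{enumerate}[(a)]
\item If $M_1$ and $M_2$ are given as direct sums of graphic, cographic and uniform matroids, it takes $\Oh(n+N)$ expected time and $\Oh(n^2)$ space.
\item For arbitrary matroids, it makes $\Oh((n+N)\log n)$ rank queries in expectation. Alternatively, it makes $\Oh((n+N)r)$ independence queries in expectation.
\end{enumerate}
\end{restatable}

Part (a) covers common spanning trees, spanning trees with a prescribed number of edges of each colour, bipartite subgraphs with prescribed degrees, and arborescences. It also covers rainbow spanning trees: add one dummy element per colour, and let a uniform matroid on the dummies select the unused colours. By truncation, part (b) applies to maximum common independent sets.

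The rank bound is optimal up to the factor $\log n$, even if polynomial preprocessing is free. Let $M_1$ select one element from each of $r$ pairs and let $M_2$ be uniform, so that $N=2^r$. Declaring a single basis of $M_2$ dependent gives a matroid whose rank function differs only on that set. Hence an algorithm that never errs must query every common base except the given one.

Our bounds are expected and amortised, and we claim no bound on the delay. For arborescences alone, the algorithm of~\cite{GK} remains preferable, as it is deterministic, uses linear space and needs no blocks.

\paragraph{Overview of the new algorithm.}
We first trim the instance, so that its size $k$ is at most three times the dimension of its polytope. Following Uno and Fink, we look for a branching step that increases a potential by $\Omega(k)$. As in~\cite{GK}, instances on which the generic step fails get a structural description and a dedicated procedure.

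That procedure rests on the following observation. Suppose that some element belongs to only $t$ solutions. With $t-1$ branching steps we can separate these solutions from one another. In each of the $t$ resulting parts, the remaining solutions are exactly the paths of an acyclic graph, which are easy to list. So \emph{all} the solutions can be listed with $\Oh(t)$ traversals of the instance, and this is fast enough if $t=\Oh(N/k)$. The same works if we separate $t$ near-solutions with two prescribed defects. We call such a family, represented by one of its members, a guide.

It remains to find either a good branching step or a good guide. We branch on an arbitrary element. If this is not good enough, then one branch shrinks by a constant factor when trimmed. We mark the places responsible for the loss and group them into zones along a topological order. If one zone holds a constant fraction of the marks, then it offers $\Omega(k)$ guides of total size $\Oh(N)$, and a random one will do. If the marks are spread over many zones, a dimension argument shows that a good branching step exists and is easy to find.

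\paragraph{Computational model.}
For part (a) we use the Word RAM with words of $\Theta(\log n)$ bits and constant-time sampling of uniform integers. The number $N$ need not fit in a word. In part (b) we count only the oracle queries.

\section{Preliminaries}

\paragraph{Exchanges.}
Let $J$ be a basis of a matroid $M$. A pair $(X,Y)$ with $X\cap J=\emptyset$ and $Y\subseteq J$ is an \emph{exchange} if $(J\setminus Y)\cup X$ is a basis. In the \emph{fundamental graph} $H(J)$, elements $a\notin J$ and $b\in J$ are adjacent when $(\{a\},\{b\})$ is an exchange. The connected components of $H(J)$ are the connected components of $M$~\cite{Oxley}, so they do not depend on $J$. A \emph{matching of} $(X,Y)$ is a perfect matching of the subgraph of $H(J)$ induced by $X\cup Y$.

For a set $Z$ of elements, $M[Z]$ is the minor on $Z$ obtained by contracting $J\setminus Z$ and deleting the other elements outside $Z$. Its exchanges with respect to $J\cap Z$ are the exchanges of $M$ contained in $Z$.

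\begin{lemma}
\label{lem:exchange}
\begin{enumerate}[(a)]
\item Every exchange has a matching.
\item A pair with exactly one matching is an exchange.
\item Let $(X,Y)$ be partitioned into $(X_1,Y_1)$ and $(X_2,Y_2)$ so that no matching of $(X,Y)$ has an edge between the parts. Then $(X,Y)$ is an exchange if and only if both parts are.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are~\cite[Corollary~39.12a and Theorem~39.13]{Sch}. For (c), first suppose that $|X_1|=|Y_1|$ and there is no edge between $X_1$ and $Y_2$. Then $J_1=(J\setminus Y)\cup X_1$ is spanned by $J\setminus Y_2$ and has the same size. Hence $(X_1,Y_1)$ is an exchange exactly when $J_1$ is independent. Further, $(X_2,Y_2)$ is an exchange exactly when $X_2$ is a basis of $M/(J\setminus Y_2)$, and $(X,Y)$ is an exchange exactly when both conditions hold.

Now consider the general case. If $(X,Y)$ has no matching, then one of the parts has none, and (a) applies. Otherwise, take the connected components of the union of all its matchings. By the Dulmage--Mendelsohn decomposition~\cite{DM}, they can be ordered so that no element of $X$ is adjacent to an element of $Y$ in a later component. By the special case, $(X,Y)$ is an exchange if and only if every component is. The same holds for the two parts, which together have the same components.
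\end{proof}

\paragraph{Instances.}
An \emph{instance} $I$ is a matroid $M$ whose ground set is partitioned into $k$ pairs, called \emph{nodes}. A \emph{solution} is a basis with exactly one element in every node, and $N(I)$ is the number of solutions. An instance comes with a \emph{current} solution. We write $b_v$ for its element in node $v$, and $a_v$ for the other element of $v$.

The initial instance is $M_1\oplus M_2^*$ on two copies of $E$, with the two copies of each element forming a node. A solution consists of a common base in the first copy and its complement in the second.

Every element carries a block, called its \emph{label}, and the labels are pairwise disjoint. Initially the first copy of $f\in E$ has label $\{f\}$ and the second has label $\emptyset$. A solution stands for the union of its labels and the current output set. To \emph{fix} a node, we contract its element in the basis at hand, delete the other element, and $\ADD$ the label of the former. We $\REMOVE$ this label when we have finished with the resulting instance.

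\paragraph{Exchange graph.}
The \emph{exchange graph} $D$ is the directed graph on the nodes that has an arc $(u,v)$ whenever $a_u$ and $b_v$ are adjacent. Loops are allowed. A set $S$ of nodes is \emph{feasible} if replacing $b_v$ by $a_v$ for all $v\in S$ gives a solution. The matchings of this pair are the \emph{cycle covers} of $S$, that is, the ways to cover exactly $S$ by disjoint directed cycles. We identify solutions with feasible sets. We also identify sets and cycles with the 0/1 vectors $x=(x_v)$ of their nodes. The following facts are standard in weighted matroid intersection~\cite[Chapter~41]{Sch}.

\begin{lemma}
\label{lem:cycle}
\begin{enumerate}[(a)]
\item In any induced subgraph of $D$, a shortest cycle through a given node is feasible.
\item Every cycle is a nonnegative linear combination of feasible cycles on subsets of its nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
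(a) Let $C$ be a shortest cycle through $v$. By minimality, every cycle cover of its nodes is a single cycle. If this cycle is not $C$, then its first arc outside $C$, starting from $v$, jumps forward along $C$ and yields a shorter cycle through $v$. So the cover is unique, and \Cref{lem:exchange}(b) applies.

(b) We use induction on the length. If $C$ is not feasible, its nodes have another cycle cover $C'$. An arc of $C'$ outside $C$ forms a shorter cycle with a part of $C$. The remaining arcs of the multigraph $C+C'$ also decompose into cycles. Thus the vector $2C$ is a sum of cycles, at most one of which uses all nodes of $C$. Subtracting that cycle, or else dividing by two, writes $C$ as a nonnegative combination of shorter cycles.
\end{proof}

\paragraph{Primitives.}
We access a matroid with $\Oh(k)$ elements and a given basis $J$ in only three ways. Their costs, in time or in queries, are expressed by a parameter $\tau\geq 1$.
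\begin{description}
\item[Separate.] For disjoint sets $Z_1,Z_2,\ldots$, build $\bigoplus_i M[Z_i]$. The cost is $\Oh(\tau k)$.
\item[Search.] Process online $\ell$ requests of two kinds: cross out an element, or find a neighbour of a given element in $H(J)$ that is not crossed out, if one exists. The cost is $\Oh(\tau(k+\ell))$.
\item[List.] Output all $\ell$ edges of $H(J)$. The cost is $\Oh(\tau(k+\ell))$.
\end{description}
With Search we can run BFS and DFS, forwards or backwards, in any induced subgraph of $D$ or $H(J)$. Hence shortest paths and cycles, connected components, and strongly connected components in topological order~\cite{Sha} all cost $\Oh(\tau k)$. We implement the primitives in \Cref{sec:primitives}.

\section{Tools and Algorithm Overview}

\paragraph{Trimming.}
A \emph{link} of a directed graph is an arc $(u,v)$ with $u\neq v$ that is the only arc leaving $u$ and the only arc entering $v$. In $D$, this means that $\{a_u,b_v\}$ is a component of $M$. An instance is \emph{trimmed} if every node and every arc of $D$ lies on a cycle and $D$ has no links.

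\begin{lemma}
\label{lem:trim}
At cost $\Oh(\tau k)$ we can replace an instance by a trimmed one that represents the same common bases, preserving the affine dimension of the set of solutions. The number of nodes drops by at most the number of nodes on no cycle plus the total number of links of the strongly connected components, each taken as a separate graph.
\end{lemma}

\begin{proof}
By \Cref{lem:exchange}, a set is feasible if and only if its intersection with every strongly connected component is. We fix the nodes that lie on no cycle and Separate the remaining components. This keeps the feasible sets and removes the arcs between components.

If $(u,v)$ is now a link, then $x_u=x_v$ in every solution. We $\MERGE$ the label of $a_u$ into that of $a_v$, and the label of $b_v$ into that of $b_u$. We then discard the component $\{a_u,b_v\}$ and make $\{a_v,b_u\}$ a node. This contracts the link and leaves the other components of $M$ unchanged. So one pass over the two-element components removes all links.
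\end{proof}

In a trimmed instance, a strongly connected component with at least two nodes consists of components of $M$ with at least three elements each. Also, no arc leaves a set $U$ of nodes exactly when the elements of $U$ have rank $|U|$. Consequently, for $k\geq2$, being trimmed and strongly connected does not depend on which solution is current.

\paragraph{Dimension.}
Let $L$ be the real linear span of the feasible sets, and let $d=\dim L$. As $\emptyset$ is feasible, $d$ is the affine dimension of the set of solutions, so $N(I)\geq d+1$. By \Cref{lem:exchange}(a) and \Cref{lem:cycle}(b), $L$ is also the span of the cycles.

Let $\Gamma$ be the directed multigraph whose vertices are the components of $M$, and in which every node $v$ is an edge from the component of $b_v$ to the component of $a_v$. Gurjar and Thierauf~\cite{GuT} use a similar description for the faces of the common base polytope.

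\begin{lemma}
\label{lem:dim}
In a trimmed instance, $L$ is the space of real circulations of $\Gamma$, and $d\geq k/3$.
\end{lemma}

\begin{proof}
Every cycle of $D$ is a closed walk in $\Gamma$, so it is a circulation. Conversely, let a vector $w$ be orthogonal to all cycles. As every arc lies on a cycle, there is a function $p$ with $p(v)=p(u)+w_u$ for every arc $(u,v)$. Give $b_v$ the value $p(v)$ and $a_v$ the value $p(v)+w_v$. Adjacent elements get equal values, so $w$ is a potential difference on $\Gamma$ and is orthogonal to all circulations. This proves the first claim.

A strongly connected component with $j\geq 2$ nodes forms a connected part of $\Gamma$ with $j$ edges and at most $2j/3$ vertices, so it contributes more than $j/3$ to $d$. A component with one node contributes $1$.
\end{proof}

\paragraph{Splitting.}
To \emph{split} a trimmed instance $I$ on a node $v$, we build trimmed instances $I_0$ and $I_1$ for the solutions with $x_v=0$ and $x_v=1$. For $I_0$, we fix $v$ and trim. For $I_1$, we first change the current solution along a shortest cycle through $v$. This costs $\Oh(\tau k)$.

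Let $k_i$ and $d_i$ be the size and the dimension of $I_i$. Let $L_i(v)$ be the span of the differences of feasible sets with $x_v=i$. The \emph{gain} of $v$ is
\[
g(v)=\dim\bigl(L_0(v)\cap L_1(v)\bigr).
\]
Since $d=\dim(L_0(v)+L_1(v))+1$, we have $g(v)=d_0+d_1+1-d$. Define the potential $\Phi(I)=d+1+k/2000$. Then
\[
\Phi(I_0)+\Phi(I_1)-\Phi(I)=g(v)+(k_0+k_1-k)/2000 .
\]
We call $v$ \emph{profitable} if this quantity is at least $k/4000$. By \Cref{lem:dim}, we can test this at cost $\Oh(\tau k)$. Note that
\begin{equation}
\label{eq:profit}
\text{$v$ is profitable if $g(v)\geq k/1000$, or if $k_0,k_1\geq 3k/4$.}
\end{equation}

\paragraph{Algorithm overview.}
We trim the initial instance and pass it to a procedure \Recurse{}, whose argument is always trimmed. The following lemma states what we need from this procedure.

\begin{lemma}
\label{lem:amortise}
Suppose that, depending on $I$, a call \Recurse{$I$} does one of the following:
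\begin{enumerate}
\item it finds a profitable node at expected cost $\Oh(\tau k)$ and recurses on $I_0$ and $I_1$, or
\item it reports all solutions of $I$ at expected cost $\Oh(\tau N(I))$.
\end{enumerate}
Then the expected total cost is $\Oh(\tau(n+N))$.
\end{lemma}

\begin{proof}
The first trimming costs $\Oh(\tau n)$. The calls of the second kind are the leaves of the recursion, and they partition the solutions. By \Cref{lem:dim} we have $\Phi(I)\leq 2N(I)$, so the leaves have total potential at most $2N$. The increases of the potential telescope, so in every execution the sum of $k$ over the calls of the first kind is at most $8000N$. The claim follows by linearity of expectation.
\end{proof}

\section{Algorithm Details}
\label{sec:details}

We now implement \Recurse{$I$}. If $k<10^4$, we list the solutions by splitting on arbitrary nodes until none are left, at cost $\Oh(\tau N(I))$. So let $k\geq10^4$.

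If $D$ is not strongly connected, take a node $v$ in a smallest strongly connected component. Feasible sets of different components can be combined freely, so $g(v)$ is at least the total dimension of the other components. This is at least $k/6$ by \Cref{lem:dim}, so $v$ is profitable.

Otherwise, we test an arbitrary node $e$, and split on it if it is profitable. Suppose that it is not. By~\eqref{eq:profit}, one of the two branches has fewer than $3k/4$ nodes after trimming. We make the solution from which that branch was built the current solution of $I$. The branch is then given by $x_e=0$, and before trimming its exchange graph is $D-e$. The instance $I$ is still trimmed and strongly connected. We keep this setting until the end of \Cref{sec:spread}.

\paragraph{Zones and marks.}
Call a node of $D-e$ \emph{acyclic} if it lies on no cycle of $D-e$. Arrange the strongly connected components of $D-e$ in topological order. Every component that contains a cycle is a \emph{cyclic zone}. Every maximal run of consecutive acyclic nodes is an \emph{acyclic zone}. We will use the following facts without further comment.
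\begin{itemize}
\item A cycle avoiding $e$ stays inside one cyclic zone.
\item A cycle through $e$ visits zones in their order, and meets each visited zone in a single subpath.
\item Every node other than $e$ is reachable from $e$ through its own and earlier zones, and reaches $e$ through its own and later zones.
\end{itemize}

A \emph{link of a zone} $W$ is a link of the induced subgraph $D[W]$. The \emph{marks} are the acyclic nodes and the links of the cyclic zones. By \Cref{lem:trim}, there are more than $k/4-1$ marks. A zone is \emph{heavy} if it contains at least $k/100$ marks. The zones and their links can be found at cost $\Oh(\tau k)$, by applying Separate to the zones and computing connected components. The next two lemmas, proved in \Cref{sec:heavy,sec:spread}, form the dichotomy.

\begin{restatable}{lemma}{heavylem}
\label{lem:heavy}
If some zone is heavy, then all solutions of $I$ can be reported at expected cost $\Oh(\tau N(I))$.
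\end{restatable}

\begin{restatable}{lemma}{spreadlem}
\label{lem:spread}
If no zone is heavy, then some cyclic zone $Q$ has at least $k/10$ marks before it and at least $k/10$ marks after it. For any such $Q$ and any $q\in Q$, either $g(q)\geq k/1000$, or at least $k/100$ nodes $z$ have $g(z)\geq k/1000$.
\end{restatable}

In the second case we test $q$, and then uniformly random nodes, until we find a profitable one. By~\eqref{eq:profit}, this takes $\Oh(1)$ tests in expectation. The whole procedure is given below. It meets the requirements of \Cref{lem:amortise}.

\begin{algorithm}[H]
\caption{\Recurse{$I$}}
\lIf{$k<10^4$}{list all solutions directly and \Return}
\eIf{$D$ is not strongly connected}{
  $v\gets$ a node of a smallest strongly connected component\;
}{
  $v\gets$ an arbitrary node $e$\;
  \If{$e$ is not profitable}{
    move the current solution to the smaller branch, and find the zones and the marks\;
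    \lIf{some zone is heavy}{apply \Cref{lem:heavy} and \Return}
    $v\gets$ a node $q$ as in \Cref{lem:spread}\;
    \lWhile{$v$ is not profitable}{$v\gets$ a random node}
  }
}
split $I$ on $v$, and call \Recurse{$I_0$} and \Recurse{$I_1$}\;
\end{algorithm}

\begin{theorem}
\label{thm:tau}
Given one common base, all $N$ common bases can be reported at expected cost $\Oh(\tau(n+N))$. The expected work outside the primitives, including the output, is $\Oh(n+N)$.
\end{theorem}

The second sentence follows from the same analysis with $\tau=1$, because only the primitives contribute the factor $\tau$.

\section{Instances with a Heavy Zone}
\label{sec:heavy}

In this section we prove the following.

\heavylem*

A \emph{guide} is a basis $J$ together with a set $T$ of nodes, such that $J$ has exactly one element in every node outside $T$, and one of the following holds:
\begin{itemize}
\item $T=\{v\}$, in which case $J$ is a solution, or
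\item $T=\{y,z\}$, and $J$ contains no element of $y$ and both elements of $z$.
\end{itemize}
The \emph{weight} of the guide is the number of bases that agree with $J$ on the elements of $T$ and have exactly one element in every other node.

\begin{lemma}
\label{lem:guide}
Given a guide of weight $t$ for any instance $I$, we can report all solutions at cost $\Oh(\tau(tk+N(I)))$. If $T=\{v\}$, we can choose to omit the solutions that agree with $J$ on $v$.
\end{lemma}

\begin{proof}
Let $D_J$ be the exchange graph with respect to $J$ on the nodes outside $T$. Suppose that some node $u$ lies on a cycle of $D_J$. By \Cref{lem:cycle}(a), applied to the minor on the nodes outside $T$, a shortest cycle through $u$ turns $J$ into another guide $J'$. This guide agrees with $J$ on $T$ and differs from it on $u$. We recurse twice: with guide $J$ and $u$ fixed as in $J$, and with guide $J'$ and $u$ fixed as in $J'$. This partitions the solutions, and it divides the weight into two positive parts. Hence there are at most $2t-1$ calls.

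Consider a call in which $D_J$ is acyclic. By \Cref{lem:exchange}(a), the weight is now $1$. Call an element of a node in $T$ a \emph{source} if it is outside $J$, and a \emph{sink} otherwise. Extend $D_J$ by the sources, with only outgoing arcs, and the sinks, with only incoming arcs, according to $H(J)$.

The solutions other than $J$ arise from $J$ by exactly those exchanges that add one source, remove one sink, and switch a set $S$ of nodes outside $T$. Because there are no cycles, a matching of such a pair is a path from the source to the sink whose inner nodes are exactly $S$. An acyclic graph has at most one such path. By \Cref{lem:exchange}(a) and (b), these solutions correspond bijectively to the source--sink paths.

We $\ADD$ the labels of $J$, and report $J$ if it is a solution that should not be omitted. With two searches we discard everything that lies on no source--sink path. We then use Separate and List to obtain the remaining arcs. Let $P$ be the number of source--sink paths, and choose a default outgoing arc at each non-sink. Every other arc is the last non-default arc of some source--sink path, so there are $\Oh(k+P)$ arcs.

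Visiting a vertex of this graph means removing one label and adding one label, either of which may be empty. In reverse topological order, whenever a vertex has just one outgoing arc, we $\MERGE$ the labels of its successor into its own, and let it point to the successor's list of outgoing arcs. Afterwards every vertex has either no outgoing arcs or at least two. Backtracking then lists the paths with $\Oh(P)$ operations, after which we $\REMOVE$ the labels of $J$. The call costs $\Oh(\tau(k+P))$, and summing over the calls proves the lemma.
\end{proof}

Let $W$ be a heavy zone. We will find guides of expected total weight $\Oh(N(I)/k)$. Since $k\leq 3N(I)$, we may spend $\Oh(\tau(k+N(I)))$ on finding them.

\paragraph{Many links.}
Suppose that $W$ has at least $k/200$ links. A solution \emph{breaks} a link $(u,v)$ if $x_u\neq x_v$. In a cycle cover of such a solution, the cycle through $e$ must leave $W$ at $u$ or enter $W$ at $v$. Thus every solution breaks at most two links of $W$.

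We claim that all but at most two links of $W$ are broken by some solution. A link $(u,v)$ of $W$ is not a link of $D$, so an arc leaves $W$ at $u$ or an arc enters $W$ at $v$. Consider the former case. We look for a path from $e$ to $u$ that avoids $v$. If $W$ is acyclic, any path will do. If $W$ is cyclic, fix a node $w$ at which some path from $e$ enters $W$, and continue inside $W$ from $w$ to $u$. Inside $W$ the node $v$ can be entered only from $u$, so this path avoids $v$ unless $v=w$. Leaving $W$ at $u$ and returning to $e$ gives a cycle through $u$ in $D-v$. By \Cref{lem:cycle}(a), the link is broken. The latter case is symmetric. Each case has at most one exception, which proves the claim.

By \Cref{lem:cycle}(a), a search in $D-u$ and a search in $D-v$ tell us which of the patterns $(x_u,x_v)=(0,1)$ and $(1,0)$ occur, and provide a solution for each one that does. We sample links of $W$ uniformly until we get a link $(u,v)$ that can be broken. Let $t$ be the number of solutions that break it. Then
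\[
\mathbb{E}[t]\leq \frac{2N(I)}{k/200-2}=\Oh(N(I)/k).
\]

If both patterns occur, we apply \Cref{lem:guide} to the instances $x_u=0$ and $x_u=1$. In each we take $T=\{v\}$ and a solution that breaks the link. The two weights sum to $t$.

Otherwise only one pattern occurs, say $(0,1)$. Let $J$ be a solution with this pattern. We list the solutions with $x_u=0$ using the guide $(J,\{v\})$. All remaining solutions have $x_u=x_v=1$. We list them in the instance $x_v=1$ using the guide $(J,\{u\})$, omitting the solutions that agree with $J$ on $u$. Both guides have weight $t$.

\paragraph{Few links.}
Now suppose that $W$ has fewer than $k/200$ links. Then $W$ is acyclic, and at least $k/200$ of its nodes are not tails of links. We List the arcs of $D[W]$, and bound the cost of this below. With degrees, sources and sinks taken in $D[W]$, let
\[
p=\#\text{sources}+\sum_{u\in W}\max(\deg^{+}(u)-1,0)=\#\text{sinks}+\sum_{u\in W}\max(\deg^{-}(u)-1,0).
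\]
Both expressions equal $\#\text{sources}+\#\text{sinks}+\#\text{arcs}-|W|$. At most $p$ nodes have out-degree two or more. At most $2p$ nodes are sinks or have their only outgoing arc enter a node of in-degree two or more. All other nodes are tails of links, so $p\geq k/600$.

Choose a default outgoing arc at every non-sink and a default incoming arc at every non-source. Extend every source, and every arc that is not the default outgoing arc of its tail, to a source--sink path of $D[W]$ by following default arcs in both directions. This gives $p$ paths. They are distinct, because each is identified by its last arc that is not a default outgoing arc, or by its source if there is no such arc. As $D[W]$ is acyclic, they also have distinct node sets.

For such a path $\pi$, let $N_\pi$ be the number of feasible sets that meet $W$ exactly in the nodes of $\pi$. Then $\sum_\pi N_\pi\leq N(I)$. We show how to find, at cost $\Oh(\tau k)$, a guide of weight at most $N_\pi$. Let $\pi$ lead from $y$ to $z$.

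If $y=z$, this node is isolated in $D[W]$, so a feasible set containing it contains no other node of $W$. A shortest cycle through $y$, with $T=\{y\}$, is the required guide.

If $y\neq z$, the guides with no element of $y$ and both elements of $z$ are given by the exchanges
\begin{equation}
\label{eq:holes}
\bigl(\{a_v: v\in S\cup\{z\}\},\ \{b_v: v\in S\cup\{y\}\}\bigr),\qquad y,z\notin S .
\end{equation}
A matching of this pair is a path from $z$ to $y$ together with cycles covering the rest of $S$. A shortest path from $z$ to $y$ gives a pair with a unique matching, by the argument of \Cref{lem:cycle}(a). It therefore gives a guide.

To bound its weight, take any exchange of the form~\eqref{eq:holes} and one of its matchings. The path from $z$ to $y$ passes through $e$, because $y$ precedes $z$ in the topological order. It has no inner node in $W$, because $z$ is a sink and $y$ is a source of $D[W]$. The cycles avoid $e$, so they avoid $W$. Hence $S\cap W=\emptyset$.

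In every cycle cover of $S\cup\pi$, the nodes of $\pi$ lie consecutively on the cycle through $e$, so the cover uses all arcs of $\pi$. We can thus apply \Cref{lem:exchange}(c), with one part being~\eqref{eq:holes} and the other being the pair matched by the arcs of $\pi$. The latter has a unique matching. It follows that $S\cup\pi$ is feasible, so the weight is at most $N_\pi$.

In particular, $N_\pi\geq1$ for every $\pi$. So $p\leq N(I)$, and listing the at most $p+k$ arcs of $D[W]$ costs $\Oh(\tau N(I))$. We choose $\pi$ uniformly among the $p$ paths and apply \Cref{lem:guide}. The expected weight is at most $N(I)/p=\Oh(N(I)/k)$. This proves \Cref{lem:heavy}.

\section{Instances without a Heavy Zone}
\label{sec:spread}

In this section we prove the other half of the dichotomy.

\spreadlem*

No two acyclic zones are consecutive, and every zone has fewer than $0.01k$ marks. As there are more than $k/4-1$ marks, some cyclic zone has at least $0.1k$ marks before it. The first such zone has fewer than $0.12k$ marks before it, and hence more than $k/4-1-0.13k\geq 0.1k$ after it. So $Q$ exists.

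Let $U_1$ and $U_2$ be the sets of nodes before and after $Q$, and let $s$ be the number of cyclic zones. We view each mark as a linear functional: $x_z$ for an acyclic node $z$, and $x_v-x_u$ for a link $(u,v)$. Every mark vanishes on every cycle of $D-e$. Let $\mu_i(x)$ be the vector of the values of the marks in $U_i$, and let $\mu=(\mu_1,\mu_2)$. We first show that many marks are linearly independent on $L$.

\begin{lemma}
\label{lem:rank}
For $i=1,2$ we have $\dim\mu_i(L)\geq k/30-s$.
\end{lemma}

\begin{proof}
Let $U_i$ contain $m'$ acyclic nodes and $m''$ links of cyclic zones, so $m=m'+m''\geq k/10$. Let $\Gamma$ have $c$ vertices. By \Cref{lem:dim}, $\dim L=k-c+1$.

We refine $\Gamma$ to a multigraph $\Gamma'$ by detaching elements from their components. Each element of an acyclic node in $U_i$ becomes a separate vertex. So does the set $\{a_u,b_v\}$, for each of the $m''$ links $(u,v)$. Old vertices that become empty are dropped. We detach $2m$ elements, and every component has at least three elements, so at most $2m/3$ vertices are dropped. Hence $\Gamma'$ has $c'\geq c+2m'+m''-2m/3$ vertices.

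Next, $\Gamma'$ has at most $m'+s+1$ connected components. Each acyclic node in $U_i$ is one of them. The nodes of a cyclic zone in $U_i$ remain connected, because $a_u$ and $b_v$ remain together for every arc $(u,v)$ inside the zone. All other nodes remain connected to $e$, by paths to or from $e$ that avoid $U_i$.

Every $x\in L$ with $\mu_i(x)=0$ is a circulation of $\Gamma'$. Therefore
\[
\dim\mu_i(L)\geq (k-c+1)-(k-c'+m'+s+1)\geq m/3-s.\qedhere
\]
\end{proof}

A \emph{$Q$-cycle} is a cycle that contains $e$ and meets $Q$. Let $\Lambda\subseteq L$ be the span of the $Q$-cycles, and let $\gamma=\dim\mu(L)-\dim\mu(\Lambda)$. Intuitively, $\gamma$ measures how many solutions have to bypass $Q$. Such solutions leave $Q$ free, which gives $q$ a large gain.

\begin{lemma}
\label{lem:bypass}
We have $g(q)\geq s-1$ and $g(q)\geq\gamma$.
\end{lemma}

\begin{proof}
Let $C\subseteq Q$ be a feasible cycle through $q$. If $S$ is disjoint from $Q$ and both $S$ and $S\cup C$ are feasible, then $S=S-\emptyset=(S\cup C)-C$ lies in $L_0(q)\cap L_1(q)$. By \Cref{lem:exchange}(c), this applies to a feasible cycle in each of the other $s-1$ cyclic zones. This proves the first bound.

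For the second, choose $\gamma$ feasible sets whose images under $\mu$ are linearly independent modulo $\mu(\Lambda)$. Let $S$ be one of them, and let $S'=S\setminus Q$. Take any $X\subseteq Q$ and any cycle cover of $S'\cup X$. As $\mu$ vanishes on the cycles avoiding $e$, the cover has a cycle through $e$ with image $\mu(S)\notin\mu(\Lambda)$. This cycle therefore avoids $Q$, and the cover has no arc between $S'$ and $X$.

By \Cref{lem:exchange}(c), $S'\cup X$ is feasible if and only if $S'$ and $X$ are. Taking $X=S\cap Q$ shows that $S'$ is feasible. Taking $X=C$ then shows that $S'\cup C$ is feasible. The $\gamma$ sets $S'$ are linearly independent, because $\mu(S')=\mu(S)$.
\end{proof}

From now on assume that $g(q)<k/1000$. Then $s\leq 0.0011k$ and $\gamma\leq 0.001k$. Let $\Delta$ be the span of the differences of $Q$-cycles. It has codimension at most one in $\Lambda$, so \Cref{lem:rank} gives
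\begin{equation}
\label{eq:delta}
\dim\mu_i(\Delta)\geq k/30-s-\gamma-1\geq 0.03k\qquad\text{for } i=1,2.
\end{equation}
Thus there are many ways to reach $Q$ and many ways to leave it. We will split on a node that distinguishes two ways of reaching $Q$, so that both branches keep the ways of leaving it.

Call $z\in U_1$ a \emph{detour} if there is a graph $D'$, equal to $D$ or to $D$ without one node of $U_1$, such that
\begin{itemize}
\item $z$ lies on no cycle of $D'-e$, and
\item $D'$ has a $Q$-cycle through $z$ and a $Q$-cycle avoiding $z$.
\end{itemize}

\begin{lemma}
\label{lem:detourgain}
Every detour $z$ has $g(z)\geq 0.03k$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the span of the differences of paths from $q$ to $e$. These paths avoid $U_1$, so they exist in $D'$. Every $Q$-cycle has the same nodes in $U_2$ as one of them, because $Q$ is strongly connected. So $\dim\mu_2(\mathcal R)\geq 0.03k$ by~\eqref{eq:delta}.

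Let $\mathcal C$ be the span of the cycles of $D'-e$. By \Cref{lem:cycle}(b), every cycle avoiding $z$ lies in $L_0(z)$. In particular, $\mathcal C\subseteq L_0(z)$.

In $D'$ there are paths $P_0$ and $P_1$ from $e$ to $q$, where $P_0$ avoids $z$ and $P_1$ contains it. Let $R$ be a path from $q$ to $e$. The closed walk $P_0R$ decomposes into cycles avoiding $z$. Taking differences over the choices of $R$, we get $\mathcal R\subseteq L_0(z)$.

The closed walk $P_1R$ decomposes into cycles of $D'-e$ and one cycle $K$ through $e$, which must contain $z$. Write $K$ as a positive combination of feasible cycles of $D'$, using \Cref{lem:cycle}(b). Every cycle of $D'$ satisfies $x_z\leq x_e$, while $K$ has $x_z=x_e=1$. So each cycle in the combination contains both $z$ and $e$, or neither. The coefficients of the former sum to $1$, and the latter lie in $\mathcal C$. Taking differences again, we get $\mathcal R\subseteq L_1(z)+\mathcal C$.

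Now write any $x\in\mathcal R$ as $x'+x''$, with $x'\in L_1(z)$ and $x''\in\mathcal C$. Then $x'=x-x''$ also lies in $L_0(z)$, and $\mu_2(x')=\mu_2(x)$. Hence $\mu_2(L_0(z)\cap L_1(z))\supseteq\mu_2(\mathcal R)$, and the claim follows.
\end{proof}

\begin{lemma}
\label{lem:detourcount}
There are at least $k/100$ detours.
\end{lemma}

\begin{proof}
By~\eqref{eq:delta}, at least $0.03k$ marks in $U_1$ are not constant on the $Q$-cycles. If such a mark is an acyclic node, it is a detour with $D'=D$. If it is a link $(u,v)$ of a cyclic zone $W$, then some $Q$-cycle enters $W$ at $v$ or leaves $W$ at $u$. Call the link an \emph{entry} or an \emph{exit}, accordingly.

Consider the entries of one zone $W$. Fix a node $w$ at which some $Q$-cycle leaves $W$, and disregard the entry with tail $w$, if there is one. Among the other entries, let $(u_0,v_0)$ minimise the distance from $v_0$ to $w$ in $D[W]$. Let $(u,v)$ be any further entry.

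A shortest path from $v_0$ to $w$ in $D[W]$ avoids $v$, by the choice of $v_0$. It also avoids $u$, because $u\neq w$ would have to be followed by $v$. For the same reason, a shortest path from $v$ to $w$ in $D[W]$ avoids $u$. We extend each of these two paths backwards along a $Q$-cycle that enters $W$ at its first node, and forwards along a $Q$-cycle that leaves $W$ at $w$. This gives two $Q$-cycles in $D-u$, exactly one of which contains $v$. Moreover, $v$ lies on no cycle of $D-u-e$. So $v$ is a detour.

Symmetrically, the tail of every exit of $W$ is a detour, with at most two exceptions. A node belongs to at most two links of its zone. Hence there are at least $(0.03k-4s)/2\geq k/100$ detours.
\end{proof}

\Cref{lem:detourgain,lem:detourcount} complete the proof of \Cref{lem:spread}, and so of \Cref{thm:tau}.

\section{Implementing the Primitives}
\label{sec:primitives}

Every matroid built by the algorithm is a direct sum of minors of $M_1$ and of $M_2^*$. Elements of different summands are never adjacent, so we treat each summand separately.

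\paragraph{Oracles.}
We store a summand as its ground set together with the contracted set. This set extends every basis of the summand to a basis of $M_1$ or of $M_2^*$. Separate then needs no queries, and evaluating the rank function $\rho$ of a summand takes one rank query.

An element $a\notin J$ has a neighbour in $Y\subseteq J$ if and only if $\rho((J\setminus Y)\cup\{a\})>|J\setminus Y|$. An element $b\in J$ has a neighbour in a set $X$ disjoint from $J$ if and only if $\rho((J\setminus\{b\})\cup X)=|J|$. So binary search finds a neighbour in any given set with $\Oh(\log n)$ queries, as in~\cite{CLS,Ngu}. This implements Search and List with $\tau=\Oh(\log n)$.

With independence oracles, testing one adjacency takes one query. In a minor of $M_1$ at most $r$ elements are in the basis, and in a minor of $M_2^*$ at most $r$ elements are outside it. So we can build all of $H(J)$ with $\Oh(kr)$ queries, and $\tau=\Oh(r)$.

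\paragraph{Graphic, cographic and uniform matroids.}
It remains to achieve $\tau=\Oh(1)$ in time for these classes. For a uniform matroid this is immediate, since $H(J)$ is complete bipartite and all minors are uniform. Passing to the dual matroid and the complementary basis preserves $H(J)$ and commutes with forming $M[Z]$. So the cographic case reduces to the graphic one. We use the structure of Gabow and Tarjan~\cite{GaT}, which supports union-find in constant amortised time when the unions follow the edges of a tree known in advance.

\begin{lemma}
\label{lem:graphic}
For a graph with $k$ edges, the primitives can be implemented with $\tau=\Oh(1)$.
\end{lemma}

\begin{proof}
Gluing the connected components at one vertex does not change the matroid, so we may assume that $J$ is a rooted spanning tree. For List, we walk along each fundamental cycle. For Separate, the vertices of the $i$-th graph are the root and the tree edges in $Z_i$. An endpoint of an edge of $Z_i$ is mapped to the nearest tree edge of $Z_i$ above it, or to the root if there is none. One DFS with a stack for each $i$ computes all these images.

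For Search, first consider a request at a non-tree edge. We contract the tree edges as they are crossed out, using union-find. If the two endpoints are in the same set, no neighbour is left. Otherwise, take the set whose topmost vertex is deeper, breaking ties arbitrarily. The tree edge above that vertex is a neighbour.

Now consider requests at tree edges. Arrange the ends of all non-tree edges in the preorder of their vertices. The ends below a tree edge $b$ occupy an interval $A_b$ of positions, and these intervals form a laminar family. The neighbours of $b$ are the edges with exactly one end in $A_b$.

Cut the positions into groups of $h=\lceil\frac12\log_2(k+1)\rceil$. Let $R_b$ be the union of the groups contained in $A_b$. The groups \emph{near} $b$ are the at most two groups adjacent to $R_b$ or, if $R_b$ is empty, the at most two groups meeting $A_b$. An edge with no end in a near group is a neighbour of $b$ if and only if it has exactly one end in $R_b$. We handle the two kinds of neighbours separately.

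\emph{Neighbours with an end in a near group.} For every $b$ and each of its near groups, we precompute a bit mask of the positions that hold an end of a neighbour of $b$. To do so, we sweep over the positions, and at each one flip the bits of both ends of its edge. The required mask is the XOR of the states of the group just before and just after $A_b$. We also maintain, for each group, a mask of the positions whose edges are not crossed out. A request takes an AND and a lookup in a table of size $2^h$.

\emph{Other neighbours.} The distinct nonempty sets $R_b$ form a laminar family with $\Oh(k/h)$ members. Adding a root turns it into a tree $F$. Map each position to the smallest member containing it, or to the root. A non-tree edge then becomes a path in $F$. It has exactly one end in a member $R$ if and only if this path uses the edge above $R$.

We take a centroid decomposition of $F$, in $\Oh((k/h)\log k)=\Oh(k)$ time. We assign each non-tree edge to the first centroid chosen on its path, by a constant-time lowest common ancestor query~\cite{HT} in the centroid tree. Each centroid keeps the ends of its edges in a list sorted by position.

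A path that uses the edge above $R$ is assigned to one of the $\Oh(\log k)$ centroids whose pieces contain that edge. Conversely, a path assigned to such a centroid uses the edge if and only if one of its ends lies on the side not containing the centroid. This side is $R$ or its complement, so it occupies at most two ranges of the centroid's list. Thus the edges with exactly one end in $R$ are listed, once each, by $\Oh(\log k)$ ranges. There are $\Oh(k)$ ranges in total, and one sweep over the positions finds their boundaries.

For every $R$ we keep a cursor that moves only forwards through its ranges. It jumps over crossed-out edges by union-find on the lists. It steps one at a time over edges with an end in a near group, of which there are at most $2h$. It stops at the first remaining edge, which answers the request. So each cursor takes $\Oh(\log k)$ steps in total, plus a constant number per request. Over all $R$, this is $\Oh(k+\ell)$.
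\end{proof}

Finally, we bound the space in this setting. Every level of recursion, including the recursion in \Cref{lem:guide}, removes a node and stores $\Oh(n)$ words. At any moment we keep $\Oh(1)$ explicitly listed graphs, each of size $\Oh(n^2)$. The names of blocks can be reused once the call that created them has returned. So the total space is $\Oh(n^2)$. Substituting the three values of $\tau$ into \Cref{thm:tau} gives our main result.

\mainthm*

\end{document}
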